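\documentclass{article}
\title{Subtle cardinals and the cardinality of Lindel\"of spaces with points ${\sf G}_{\delta}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{lemma}[theorem]{{\bf Lemma}}
\newtheorem{corollary}[theorem]{{\bf Corollary}}
\newtheorem{problem}{{\bf Problem}}
\newcommand{\epf}{\Box\vspace{0.15in}}
\newcommand{\gd}{{\sf G}_{\delta}}
\newcommand{\open}{\mathcal{O}}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Arhangel'skii from 1969, Lindel\"of spaces whose points are $\gd$ are smaller than the least measurable cardinal. Juh\'asz showed that this is best possible for ${\sf T}_1$ spaces. We prove in ZFC that it is not best possible for Hausdorff spaces: these are smaller than the least subtle cardinal. Subtle cardinals lie far below measurable cardinals and can exist in $L$. They turn out to be exactly the regular uncountable cardinals at which the classical closing-off argument works with no assumption on tightness. We also answer two questions of Scheepers and Tall: relative to a measurable cardinal, it is consistent that $2^{\aleph_0}=\aleph_2$ and every Rothberger space with points $\gd$ has cardinality at most $\aleph_1$.\footnote{{\bf Key words and phrases:} Lindel\"of space, points $\gd$, subtle cardinal, measurable cardinal, closing off, Rothberger space, cut-and-choose game, Sacks forcing.}
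\end{abstract}

A space has \emph{points} $\gd$ if every singleton is the intersection of a countable family of open sets. After proving that first countable Lindel\"of Hausdorff spaces have at most $2^{\aleph_0}$ points, Arhangel'skii \cite{arh} asked how large a Lindel\"of Hausdorff space can be when it is only assumed to have points $\gd$. He showed that it is smaller than the least measurable cardinal. His argument does not use the Hausdorff axiom, and without that axiom nothing more is true: Juh\'asz \cite{Juhasz} constructed ${\sf T}_1$ examples of arbitrarily large size below the least measurable cardinal. Shelah \cite{SS} proved, again for all ${\sf T}_1$ spaces, that the cardinality cannot be weakly compact. This excludes certain values but gives no upper bound. Consistent regular examples larger than the continuum are due to Shelah \cite{SS}, Gorelic \cite{IG}, Dow \cite{Dow} and Usuba \cite{Usuba}. To our knowledge, the least measurable cardinal has remained the only ZFC upper bound even for regular spaces. The problem is surveyed in \cite{FDT} and \cite{Tsurvey}.

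Our main result lowers Arhangel'skii's bound:
\begin{quote}
\emph{Every Lindel\"of Hausdorff space with points $\gd$ has cardinality less than the least subtle cardinal.}
\end{quote}
Subtle cardinals were introduced by Jensen and Kunen \cite{JK}. Every measurable cardinal has stationarily many of them below it. Thus, once there is a measurable cardinal, Juh\'asz's theorem fails for Hausdorff spaces, whatever additional axioms are assumed. Unlike measurable cardinals, subtle cardinals are compatible with V~=~L.

In Section 1 we prove this result, for arbitrary Lindel\"of degree and pseudocharacter (Theorem \ref{main}). The proof is a closing-off argument in the tradition of Arhangel'skii, \v{S}apirovskii and Pol (see \cite{Juhasz}). It uses the familiar fact that a point in the closure of a set is determined by the traces of its neighborhoods on that set. The new step is to apply subtlety to these traces, in place of the usual hypothesis on tightness. We show that the success of this step characterizes subtle cardinals (Theorem \ref{closingoff}). We do not know whether the bound itself is optimal for Lindel\"of spaces.

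In Section 2 we drop the Hausdorff axiom and strengthen the Lindel\"of property to the Rothberger property. Scheepers and Tall \cite{ST} proved that Rothberger spaces with points $\gd$ are smaller than the least real-valued measurable cardinal. They also showed that these spaces are indestructibly Lindel\"of, that is, they remain Lindel\"of after countably closed forcing. By theorems of Tall \cite{FDT} and Scheepers \cite{MS}, it is therefore consistent, relative to large cardinals, that they all have cardinality at most $\aleph_1$. The Continuum Hypothesis holds in the models used. Problems 4 and 5 of \cite{ST} ask whether the bound $\aleph_1$ is compatible with the existence of a larger indestructibly Lindel\"of space with points $\gd$, and with $2^{\aleph_0}>\aleph_1$. Both answers are ``yes'' (Corollary \ref{answers}).

In Section 3 we collect examples that show the role of the hypotheses.

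\section{Hausdorff spaces and subtle cardinals}

A regular uncountable cardinal $\kappa$ is \emph{subtle} if it has the following property:
\begin{quote}
For each club $C\subseteq\kappa$ and each sequence $(A_\alpha:\alpha\in C)$ with $A_\alpha\subseteq\alpha$, there are $\alpha<\beta$ in $C$ such that $A_\alpha=A_\beta\cap\alpha$.
\end{quote}
We use three standard facts (\cite{JK}, see also \cite{Baum}). A subtle cardinal is strongly inaccessible. It remains subtle in $L$. Below a measurable cardinal the subtle cardinals form a stationary set.

It is convenient to attach slightly more information to each $\alpha$.

\begin{lemma}\label{coding}
Let $\kappa$ be subtle, let $\theta<\kappa$ be an infinite cardinal, and let $C\subseteq\kappa$ be a club consisting of cardinals larger than $\theta$. For each $\alpha\in C$ let $t_\alpha<\omega$, $\eta_\alpha<\alpha$ and $B_\alpha\subseteq\alpha\times\theta$ be given. Then there are $\alpha<\beta$ in $C$ with
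\[
 t_\alpha=t_\beta,\qquad \eta_\alpha=\eta_\beta,\qquad B_\alpha=B_\beta\cap(\alpha\times\theta).
\]
\end{lemma}
{\bf Proof:} G\"odel's pairing function $\pi$ is one-to-one and maps $\alpha\times\alpha$ onto $\alpha$ for every infinite cardinal $\alpha$. For $\alpha\in C$ put
\[
 D_\alpha=B_\alpha\cup\{(\eta_\alpha,\theta),\,(t_\alpha,\theta+1)\}\subseteq\alpha\times\alpha .
\]
Subtlety, applied to the sets $\pi[D_\alpha]$, gives $\alpha<\beta$ in $C$ with $D_\alpha=D_\beta\cap(\alpha\times\alpha)$. The three equalities follow by comparing the pairs whose second coordinate is $\theta+1$, is $\theta$, and is less than $\theta$. $\epf$

\begin{center}{\bf Traces of neighborhoods}\end{center}

Let $\theta$ be an infinite cardinal. As usual, $L(X)\le\theta$ means that each open cover of $X$ has a subcover of size at most $\theta$, and $\psi(X)\le\theta$ means that each singleton is an intersection of at most $\theta$ open sets. We write $\psi_c(X)\le\theta$ if each $x\in X$ has open neighborhoods $U_i(x)$, $i<\theta$, such that
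\begin{equation}\label{closedpsi}
 \bigcap_{i<\theta}\overline{U_i(x)}=\{x\}.
\end{equation}
For regular spaces this is equivalent to $\psi(X)\le\theta$. The next two lemmas are well known in the theory of cardinal functions, and we include their short proofs.

\begin{lemma}\label{psic}
If $X$ is Hausdorff, $L(X)\le\theta$ and $\psi(X)\le\theta$, then $\psi_c(X)\le\theta$.
\end{lemma}
{\bf Proof:} Fix $x\in X$. For each $y\neq x$ take disjoint open sets $V_y\ni y$ and $W_y\ni x$. The set $X\setminus\{x\}$ is a union of at most $\theta$ closed sets, and each of these is covered by at most $\theta$ of the $V_y$. So there is a set $S\subseteq X\setminus\{x\}$ of size at most $\theta$ with $X\setminus\{x\}=\bigcup_{y\in S}V_y$. Since $\overline{W_y}$ misses $V_y$, the sets $\overline{W_y}$, $y\in S$, have no common point other than $x$. $\epf$

\begin{lemma}\label{trace}
Let the neighborhoods $U_i(x)$ satisfy (\ref{closedpsi}) for every $x\in X$. Let $A\subseteq X$, $x\in\overline{A}$ and $y\in X$. If $U_i(x)\cap A=U_i(y)\cap A$ for all $i<\theta$, then $x=y$.
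\end{lemma}
{\bf Proof:} For each $i$ the set $U_i(x)$ is an open neighborhood of $x$, so
\[
 x\in\overline{U_i(x)\cap A}=\overline{U_i(y)\cap A}\subseteq\overline{U_i(y)}.
\]
Now apply (\ref{closedpsi}) to $y$. $\epf$

Note that in Lemma \ref{trace} the point $y$ is not assumed to belong to $\overline{A}$.

\begin{center}{\bf The upper bound}\end{center}

A point is a \emph{complete accumulation point} of an infinite set $Y$ if each of its neighborhoods contains $|Y|$ points of $Y$. Apart from Lemma \ref{psic}, the existence of such points is all that we need from the Lindel\"of property.

\begin{theorem}\label{general}
Let $\kappa$ be subtle, let $\theta<\kappa$ be an infinite cardinal, and let $X$ be a space such that
\begin{enumerate}
 \item{$\psi_c(X)\le\theta$, and}
 \item{for each regular cardinal $\mu$ with $\theta<\mu<\kappa$, every subset of $X$ of cardinality $\mu$ has a complete accumulation point.}
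\end{enumerate}
Then $|X|<\kappa$.
\end{theorem}
{\bf Proof:} Suppose that $|X|\ge\kappa$. Fix neighborhoods $U_i(x)$ as in (\ref{closedpsi}). Recursively choose points $x_\alpha\in X$, $\alpha<\kappa$, as follows. Put $X_\alpha=\{x_\xi:\xi<\alpha\}$. If $X_\alpha$ is not closed, choose
\[
 x_\alpha\in\overline{X_\alpha}\setminus X_\alpha.
\]
If $X_\alpha$ is closed, choose any $x_\alpha\in X\setminus X_\alpha$. The points $x_\alpha$ are distinct.

Let $C$ be the set of cardinals $\alpha$ with $\theta<\alpha<\kappa$. It is a club, because $\kappa$ is inaccessible. To each $\alpha\in C$ we assign a type $t_\alpha\in\{0,1,2\}$, an ordinal $\eta_\alpha<\alpha$ and a set $B_\alpha\subseteq\alpha\times\theta$.

{\flushleft{\bf Type 0:}} $X_\alpha$ is not closed. Put $\eta_\alpha=0$ and
\[
 B_\alpha=\{(\xi,i)\in\alpha\times\theta: x_\xi\in U_i(x_\alpha)\}.
\]

{\flushleft{\bf Type 1:}} $X_\alpha$ is closed and $\alpha$ is regular. For each $\xi<\alpha$ choose $i(\xi)<\theta$ such that $x_\alpha$ is not in the set $V_\xi=U_{i(\xi)}(x_\xi)$.

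{\flushleft{\bf Claim:}} There is an $\eta<\alpha$ with $X_\alpha\subseteq\bigcup_{\xi<\eta}V_\xi$.\\
{\bf Proof of the Claim:} Otherwise pick $y_\eta\in X_\alpha\setminus\bigcup_{\xi<\eta}V_\xi$ for each $\eta<\alpha$, and let $Y=\{y_\eta:\eta<\alpha\}$. If $y_\eta\in V_\xi$, then $\eta\le\xi$. In particular each $x_\xi$ equals $y_\eta$ for only boundedly many $\eta$, and so $|Y|=\alpha$ by regularity. By hypothesis 2, $Y$ has a complete accumulation point. As $X_\alpha$ is closed, this point is $x_\xi$ for some $\xi<\alpha$. But its neighborhood $V_\xi$ contains fewer than $\alpha$ points of $Y$. This contradiction proves the Claim.

\medskip
Let $\eta_\alpha$ be as in the Claim, and put $B_\alpha=\{(\xi,i(\xi)):\xi<\eta_\alpha\}$. Thus $B_\alpha\subseteq\eta_\alpha\times\theta$ and
\begin{equation}\label{cover}
 X_\alpha\ \subseteq\bigcup_{(\xi,i)\in B_\alpha}U_i(x_\xi)\ \subseteq\ X\setminus\{x_\alpha\}.
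\end{equation}

{\flushleft{\bf Type 2:}} $X_\alpha$ is closed and $\alpha$ is singular. Put $\eta_\alpha={\rm cf}(\alpha)$. Choose a cofinal set $c_\alpha\subseteq\alpha$ of order type $\eta_\alpha$, and put $B_\alpha=c_\alpha\times\{0\}$.

\medskip
By Lemma \ref{coding} there are $\alpha<\beta$ in $C$, of the same type, with $\eta_\alpha=\eta_\beta$ and $B_\alpha=B_\beta\cap(\alpha\times\theta)$. Each type leads to a contradiction.

Suppose the type is 0. Then $U_i(x_\alpha)\cap X_\alpha=U_i(x_\beta)\cap X_\alpha$ for all $i<\theta$. Since $x_\alpha\in\overline{X_\alpha}$, Lemma \ref{trace} gives $x_\alpha=x_\beta$, which is false.

Suppose the type is 1. We have $B_\beta\subseteq\eta_\beta\times\theta$ and $\eta_\beta=\eta_\alpha<\alpha$, so $B_\beta=B_\alpha$. The union in (\ref{cover}) is therefore the same for $\alpha$ and for $\beta$. It includes $X_\beta$ and omits $x_\alpha$. But $x_\alpha\in X_\beta$.

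Suppose the type is 2. Then $c_\alpha=c_\beta\cap\alpha$ is a proper initial segment of the well-ordered set $c_\beta$ with the same order type as $c_\beta$, which is impossible. $\epf$

\begin{theorem}\label{main}
Let $\kappa$ be subtle and let $X$ be a Hausdorff space. If $L(X)<\kappa$ and $\psi(X)<\kappa$, then $|X|<\kappa$. In particular, every Lindel\"of Hausdorff space with points $\gd$ has cardinality less than the least subtle cardinal.
\end{theorem}
{\bf Proof:} Choose an infinite $\theta<\kappa$ with $L(X)\le\theta$ and $\psi(X)\le\theta$. By Lemma \ref{psic}, $\psi_c(X)\le\theta$. Let $Y\subseteq X$ have regular cardinality $\mu>\theta$. If $Y$ had no complete accumulation point, $X$ would be covered by open sets meeting $Y$ in fewer than $\mu$ points, and hence by $\theta$ such sets. This contradicts the regularity of $\mu$. So Theorem \ref{general} applies. $\epf$

A space is \emph{linearly Lindel\"of} if each of its subsets of uncountable regular cardinality has a complete accumulation point. Theorem \ref{general} with $\theta=\aleph_0$ gives at once:

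\begin{corollary}\label{linear}
Every linearly Lindel\"of ${\sf T}_3$ space with points $\gd$ has cardinality less than the least subtle cardinal.
\end{corollary}

The ${\sf T}_1$ and ${\sf T}_2$ versions of the cardinality problem can now be separated.

\begin{corollary}\label{separate}
Assume there is a subtle cardinal.
\begin{enumerate}
 \item{Some Lindel\"of ${\sf T}_1$ space with points $\gd$ is larger than all Lindel\"of Hausdorff spaces with points $\gd$.}
 \item{In $L$ there are arbitrarily large Lindel\"of ${\sf T}_1$ spaces with points $\gd$, while the cardinalities of the Hausdorff ones are bounded.}
\end{enumerate}
\end{corollary}
{\bf Proof:} Let $\kappa$ be the least subtle cardinal. No cardinal $\le\kappa$ is measurable, so one of Juh\'asz's spaces (Section 3, Example 1) has cardinality at least $\kappa$. With Theorem \ref{main} this gives 1. For 2, recall that $\kappa$ is subtle in $L$ and that $L$ has no measurable cardinals. $\epf$

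\begin{center}{\bf Closing off characterizes subtlety}\end{center}

Let $\kappa$ be regular and uncountable. By a \emph{closing-off chain} of length $\kappa$ in a space we mean a sequence $(Z_\alpha:\alpha<\kappa)$ of subsets of size less than $\kappa$ such that $\overline{Z_\alpha}\subseteq Z_{\alpha+1}$ for all $\alpha$, and $Z_\alpha=\bigcup_{\xi<\alpha}Z_\xi$ for limit $\alpha$. The classical proofs of Arhangel'skii's theorem use countable tightness to see that such a construction produces a closed set at a stage of uncountable cofinality. Without tightness the situation is as follows.

\begin{theorem}\label{closingoff}
For a regular uncountable cardinal $\kappa$ the following are equivalent:
\begin{enumerate}
 \item{$\kappa$ is subtle.}
 \item{In each ${\sf T}_3$ space with points $\gd$, every closing-off chain of length $\kappa$ has a closed term.}
\end{enumerate}
\end{theorem}
{\bf Proof:} $1\Rightarrow 2$: Fix neighborhoods $U_i(x)$, $i<\omega$, as in (\ref{closedpsi}). Suppose no $Z_\alpha$ is closed, and choose $x_\alpha\in\overline{Z_\alpha}\setminus Z_\alpha$. These points are distinct, because $x_\alpha\in Z_{\alpha+1}\setminus Z_\alpha$. So the union of the chain has cardinality $\kappa$, and we enumerate it as $\{z_\xi:\xi<\kappa\}$. There is a club $C$ of uncountable cardinals $\alpha<\kappa$ for which $Z_\alpha=\{z_\xi:\xi<\alpha\}$. Apply Lemma \ref{coding} with $t_\alpha=\eta_\alpha=0$ and
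\[
 B_\alpha=\{(\xi,i)\in\alpha\times\omega:z_\xi\in U_i(x_\alpha)\}.
\]
We obtain $\alpha<\beta$ with $U_i(x_\alpha)\cap Z_\alpha=U_i(x_\beta)\cap Z_\alpha$ for all $i$. By Lemma \ref{trace}, $x_\alpha=x_\beta$, a contradiction.

$2\Rightarrow 1$: If $\kappa$ is not subtle, Example 3 of Section 3 is a counterexample to 2. $\epf$

The space of Example 3 is not Lindel\"of, so Theorem \ref{closingoff} does not show that the bound in Theorem \ref{main} is optimal.

\begin{problem}
Is it consistent that there is a subtle cardinal, and that the cardinalities of Lindel\"of Hausdorff spaces with points $\gd$ are unbounded below the least one? Can such a space be larger than a weakly compact cardinal?
\end{problem}

\section{Rothberger spaces and the continuum}

A space is a \emph{Rothberger space} if from any sequence $(\mathcal{U}_n:n<\omega)$ of open covers one can select sets $U_n\in\mathcal{U}_n$ that together cover the space. In the associated game ${\sf G}^{\omega}_1(\open,\open)$, ONE plays an open cover in each inning $n<\omega$ and TWO selects one of its members. TWO wins if the selected sets form a cover. We use the following theorem in the form stated in \cite{ST}.

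\begin{theorem}[Pawlikowski, \cite{JP}]\label{pawlikowski}
A space is a Rothberger space exactly when ONE has no winning strategy in ${\sf G}^{\omega}_1(\open,\open)$ on it.
\end{theorem}

\begin{center}{\bf A cut-and-choose game}\end{center}

Let $Y$ be a set. In inning $n<\omega$ of the \emph{bounding game} on $Y$, the player CUT presents a function $f_n:Y\to\omega$ and the player CHOOSE answers with a number $k_n<\omega$. CHOOSE wins if the set
\[
 \{y\in Y:(\forall n)(f_n(y)\le k_n)\}
\]
is uncountable. This is a variant of Jech's game for weak distributivity \cite{Jech}. Kada \cite{Kada} used cut-and-choose games on forcing notions to study the preservation of the Lindel\"of and Rothberger properties.

\begin{theorem}\label{gamebound}
If CHOOSE has a winning strategy in the bounding game on $\kappa$, then every Rothberger space with points $\gd$ has cardinality less than $\kappa$.
\end{theorem}
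{\bf Proof:} Let $X$ have points $\gd$, let $Y\subseteq X$ have cardinality $\kappa$, and let $\sigma$ be a winning strategy for CHOOSE on $Y$. For $x\in X$ fix a decreasing sequence $(U_k(x):k<\omega)$ of open sets with intersection $\{x\}$. Define $f_x:Y\to\omega$ by
\[
 f_x(y)=\min\{k:y\notin U_k(x)\}\quad\mbox{for }y\ne x,
\]
and $f_x(x)=0$ if $x\in Y$.

We describe a strategy for ONE, who records a point $x_n$ after each inning. With $x_0,\ldots,x_{n-1}$ recorded, put $k(x)=\sigma(f_{x_0},\ldots,f_{x_{n-1}},f_x)$ for each $x\in X$. ONE plays the open cover $\{U_{k(x)}(x):x\in X\}$. After TWO's response ONE records a point $x_n$ such that the selected set is $U_{k(x_n)}(x_n)$. Write $k_n=k(x_n)$.

In any resulting play, $f_{x_0},k_0,f_{x_1},k_1,\ldots$ is a play of the bounding game that follows $\sigma$. So there is a $y\in Y\setminus\{x_n:n<\omega\}$ with $f_{x_n}(y)\le k_n$ for all $n$. This $y$ belongs to none of the sets $U_{k_n}(x_n)$. Thus ONE has a winning strategy, and by Theorem \ref{pawlikowski}, $X$ is not a Rothberger space. $\epf$

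Theorem \ref{gamebound} includes the Scheepers--Tall bound. Indeed, if $\mu$ is a probability measure on all subsets of $\kappa$ that vanishes on points, CHOOSE wins by taking $k_n$ with $\mu(\{y:f_n(y)>k_n\})<2^{-n-2}$.

\begin{center}{\bf Iterated Sacks forcing}\end{center}

Let ${\mathbb S}_\lambda$ denote the countable support iteration of Sacks forcing of length $\lambda$. We need the following results of Baumgartner and Laver \cite{BL}. In them $\le_{F,n}$ is the usual fusion ordering, a strengthening of $\le$ that depends on a finite set $F\subseteq\lambda$ and a number $n$.
\begin{itemize}
 \item[(a)]{If $\kappa$ is strongly inaccessible, then ${\mathbb S}_\kappa$ has the $\kappa$-chain condition, preserves $\aleph_1$, and forces $2^{\aleph_0}=\aleph_2=\kappa$.}
 \item[(b)]{If $\kappa<\lambda$ and $G$ is ${\mathbb S}_\kappa$-generic, then the quotient ${\mathbb S}_\lambda/G$ is equivalent to a countable support iteration of Sacks forcing as defined in $V[G]$.}
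 \item[(c)]{If $p\in{\mathbb S}_\lambda$, $F$ is a finite subset of the support of $p$, $n<\omega$ and $\dot a$ is a name for a natural number, then there are $q\le_{F,n}p$ and $k<\omega$ such that $q$ forces $\dot a\le k$.}
 \item[(d)]{Suppose $p_{n+1}\le_{F_n,n}p_n$ for all $n$, where the finite sets $F_n$ increase and their union is the union of the supports of the $p_n$. Then the $p_n$ have a common extension.}
\end{itemize}
The idea of extracting a strategy from a generic elementary embedding goes back to Galvin, Jech and Magidor \cite{GJM}, who used a countably closed collapse. Here fusion takes the place of countable closure.

\begin{theorem}\label{sacks}
Let $\kappa$ be measurable and let $G$ be ${\mathbb S}_\kappa$-generic. In $V[G]$, CHOOSE has a winning strategy in the bounding game on $\kappa=\omega_2$.
\end{theorem}
{\bf Proof:} Let $j:V\to M$ be the ultrapower embedding by a normal measure on $\kappa$. Then $j({\mathbb S}_\kappa)$ is the Sacks iteration of length $j(\kappa)$ in $M$. Its first $\kappa$ stages form ${\mathbb S}_\kappa$, which we may regard as a subset of $V_\kappa$, so that $j$ fixes its elements. By (b), applied in $M$, the quotient by $G$ is equivalent to a Sacks iteration ${\mathbb Q}$ of $M[G]$. Whenever $H$ is ${\mathbb Q}$-generic over $V[G]$, the map $j$ extends to an elementary embedding
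\[
 j:V[G]\to M[G][H].
\]
Since $M$ is closed under $\kappa$-sequences in $V$ and ${\mathbb S}_\kappa$ has the $\kappa$-chain condition, $M[G]$ is closed under countable sequences in $V[G]$.

Work in $V[G]$. For each $f:\kappa\to\omega$ choose an ${\mathbb S}_\kappa$-name $\dot f\in V$ for $f$ that is forced by every condition to be a function from $\kappa$ to $\omega$. From $j(\dot f)$ and $G$ we obtain a ${\mathbb Q}$-name $\dot a_f\in M[G]$ for the natural number $j(f)(\kappa)$.

During the game CHOOSE builds a decreasing sequence of conditions $p_n\in{\mathbb Q}$, starting with the trivial condition $p_0$, and fixes an enumeration of the countable support of each. Let $F_n$ consist of the first $n$ entries (or all entries, if there are fewer) of each of the enumerations for $p_0,\ldots,p_n$. When CUT plays $f_n$, CHOOSE uses (c) in $M[G]$ to find $p_{n+1}\le_{F_n,n}p_n$ and $k_n$ such that $p_{n+1}$ forces $\dot a_{f_n}\le k_n$. The answer is $k_n$.

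Consider a play in $V[G]$ that follows this strategy, and put
\[
 A=\{\xi<\kappa:(\forall n)(f_n(\xi)\le k_n)\}.
\]
The sequence $((p_n,F_n):n<\omega)$ belongs to $M[G]$, so by (d) the $p_n$ have a common extension $q\in{\mathbb Q}$. Let $H$ be ${\mathbb Q}$-generic over $V[G]$ with $q\in H$, and extend $j$. Then $j(f_n)(\kappa)\le k_n$ for all $n$, which says that $\kappa\in j(A)$. If $A$ were included in some $\alpha<\kappa$, we would have $j(A)\subseteq j(\alpha)=\alpha$. Hence $A$ is unbounded in $\kappa$, and so it is uncountable in $V[G]$. CHOOSE wins the play. $\epf$

\begin{corollary}\label{answers}
If it is consistent that there is a measurable cardinal, then the following statements are simultaneously consistent:
\begin{enumerate}
 \item{Every Rothberger space with points $\gd$ has cardinality at most $\aleph_1$.}
 \item{$2^{\aleph_0}=\aleph_2$.}
 \item{There is an indestructibly Lindel\"of space with points $\gd$ of cardinality $\aleph_2$.}
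\end{enumerate}
\end{corollary}
{\bf Proof:} In the model of Theorem \ref{sacks}, statement 1 holds by Theorem \ref{gamebound} and statement 2 holds by (a). The real line witnesses 3, since its topology has a countable base in every extension. $\epf$

This answers Problems 4 and 5 of \cite{ST}. The iteration cannot make the continuum larger than $\aleph_2$.

\begin{problem}
Is statement 1 of Corollary \ref{answers} consistent with $2^{\aleph_0}>\aleph_2$?
\end{problem}

\section{Examples}

{\flushleft{\bf Example 1}} Juh\'asz's spaces:

For each cardinal $\lambda$ such that no cardinal $\le\lambda$ is measurable, Example 7.2 of \cite{Juhasz} gives a Lindel\"of ${\sf T}_1$ space with points $\gd$ and with at least $\lambda$ points. So ``Hausdorff'' cannot be weakened to ``${\sf T}_1$'' in Theorem \ref{main}, and $\psi_c$ cannot be replaced by $\psi$ in Theorem \ref{general}.

Scheepers and Tall \cite{ST} showed that these spaces become Rothberger spaces when $\aleph_1$ Cohen reals are added. They concluded that the least measurable cardinal can be the supremum of the cardinalities of Rothberger spaces with points $\gd$. By Theorem \ref{main} this is impossible for Hausdorff Rothberger spaces.

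{\flushleft{\bf Example 2}} Ordinals of countable cofinality:

For a regular uncountable $\lambda$, give $\{\alpha<\lambda:{\rm cf}(\alpha)\le\omega\}$ the topology inherited from the ordinal space $\lambda$. This space is ${\sf T}_3$ and first countable, it has cardinality $\lambda$, and each of its infinite subsets has an accumulation point. So the word ``complete'' cannot be omitted from Theorem \ref{general}.

{\flushleft{\bf Example 3}} A closing-off chain with no closed term:

Let $\kappa$ be regular, uncountable and not subtle, as witnessed by a club $C$ and sets $A_\alpha$, $\alpha\in C$. We may assume that the members of $C$ are infinite. Let $a_\alpha:\alpha\to 2$ be the characteristic function of $A_\alpha$. Any two of these functions disagree at some point of their common domain.

Let ${\sf Fn}(\gamma,2)$ be the set of finite partial functions from $\gamma$ to $2$, and put
\[
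 Z={\sf Fn}(\kappa,2)\cup\{a_\alpha:\alpha\in C\}.
\]
Declare the finite functions isolated. The basic neighborhoods of $a_\alpha$ are the sets
\[
 W(\alpha,s)=\{a_\alpha\}\cup\{p\in{\sf Fn}(\kappa,2):p\subseteq a_\alpha\mbox{ and }s\subseteq{\rm dom}(p)\},
\]
where $s$ is a finite subset of $\alpha$. Since $\bigcap_{n<\omega}W(\alpha,\{0,\ldots,n\})=\{a_\alpha\}$, points are $\gd$ and $Z$ is ${\sf T}_1$. If $a_\beta$ and $a_\alpha$ disagree at $\varepsilon$, then $W(\beta,\{\varepsilon\})$ misses $W(\alpha,\emptyset)$. So each $W(\alpha,s)$ is closed. Thus $Z$ is zero-dimensional and ${\sf T}_3$.

Let $(\gamma_\xi:\xi<\kappa)$ be the increasing enumeration of $C$, and put
\[
 Z_\xi={\sf Fn}(\gamma_\xi,2)\cup\{a_\alpha:\alpha\in C\cap\gamma_\xi\}.
\]
These sets have size less than $\kappa$, and the chain is continuous at limits because $C$ is closed. Each $W(\gamma_\xi,s)$ contains the restriction of $a_{\gamma_\xi}$ to $s$, which is in $Z_\xi$. For $\beta\in C$ above $\gamma_\xi$, the set $W(\beta,\{\gamma_\xi\})$ misses $Z_\xi$. Therefore
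\[
 Z_\xi\ \ne\ \overline{Z_\xi}\ =\ Z_\xi\cup\{a_{\gamma_\xi}\}\ \subseteq\ Z_{\xi+1}
\]
for every $\xi<\kappa$. This completes the proof of Theorem \ref{closingoff}.

{\flushleft{\bf Example 4}} Moore's L-space:

The space constructed in ZFC by Moore \cite{JTM} is ${\sf T}_3$ and has cardinality $\aleph_1$. It is shown in \cite{ST} to be a Rothberger space with points $\gd$. So the bound $\aleph_1$ in Corollary \ref{answers} is attained.

\end{document}
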